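\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\rp}[1]{\mathbf{#1}}

\begin{document}

\title{F Theory Duals of Heterotic Orbifold GUTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The benchmark model of the heterotic mini-landscape descends from a 6D orbifold GUT with gauge group $SU(6)\times SO(8)\times SU(3)\times U(1)^5$. We determine the largest rank that a geometric F theory dual can retain. A strict bound on flopping curves in K3 fibrations excludes the full rank 16, for this model and for every symmetric $T^4/\Z_N$ orbifold with discrete Wilson lines. We then give a Weierstrass model of rank 15 which reproduces the whole massless spectrum, including all abelian charges, after a single $U(1)$ is Higgsed.
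\end{abstract}

\section{Searches for the F theory dual}

The MSSM-like $\Z_6$-II models of \cite{Lebedev} can be built in two steps. The first is a compactification on $T^4/\Z_3$ with one Wilson line, which for the benchmark model leaves \cite{DRW,BLS}
\begin{equation}\label{G6}
SU(6)\times SO(8)\times SU(3)\times U(1)^5 .
\end{equation}
Raby \cite{Raby,RabyReview} proposed to look for an F theory dual of this theory. Using \cite{Bershadsky}, he matched its $SU(6)\times SO(8)$ spectrum to a smooth K3 compactification, at the price of discarding $SU(3)\times U(1)^5$. L\"udeling and Ruehle \cite{LR} later associated singular Weierstrass models to $T^4/\Z_N$ orbifolds, mainly in the standard embedding. They pointed out that the usual rules for reading off matter break down when one tries to keep the full orbifold group. On the heterotic side, orbifolds have been matched to line bundles on K3, which can preserve rank 15 \cite{HT}; see \cite{Proto} for recent work.

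Obstructions are also known. Certain exotic non-abelian representations have been argued not to occur in F theory \cite{KMRT}, and some asymmetric orbifolds become geometric only after Higgsing \cite{BHTV}. Neither observation applies to \eqref{G6}, which has ordinary non-abelian matter and two neutral hypermultiplets. To our knowledge it has remained open whether \eqref{G6} has a dual, and how close to it one can come.

\subsection{Results}

The precise meaning of ``geometric dual'' is given in Section \ref{sec:dict}. We show the following.
\begin{enumerate}
\item No symmetric $T^4/\Z_N$ orbifold with discrete Wilson lines has a geometric dual. For the benchmark the failure is visible in the 6D massless spectrum (Theorem \ref{nogo}).
\item Once one $U(1)$ of \eqref{G6} is broken, the massless spectrum is exactly that of F theory on a smooth Calabi-Yau threefold with Hodge numbers $(18,6)$, given by Eq.~\eqref{model} (Theorem \ref{dual}).
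\end{enumerate}
The rank 9 match of \cite{Raby} is thus raised to rank 15, and it cannot be raised further.

\section{Heterotic orbifolds}

\subsection{The benchmark in six dimensions}

The nine fixed points of $T^4/\Z_3$ form three classes of three, labelled by $i\in\Z_3$. Up to lattice vectors and Weyl transformations the local shifts \cite{Lebedev,BLS} are $V_i=\alpha_i+\beta_i$. Here $\alpha_i$ lies in the first $E_8$, $\beta_i$ lies in the second, and
\begin{equation}
\alpha_0=(\tfrac23,0^7),\quad \alpha_{1,2}=(\tfrac16,-\tfrac12,(\pm\tfrac16)^6),\quad
\beta_0=(\tfrac23,0^7),\quad \beta_{1,2}=(-\tfrac13,(\pm\tfrac13)^3,0^4).
\end{equation}
The sum $\alpha=\sum_i\alpha_i$ is a root, $\sum_i\beta_i=0$, and
\begin{equation}\label{prod}
\alpha_i\cdot\alpha_j=\tfrac19(1+3\delta_{ij}),\qquad \beta_i\cdot\beta_j=\tfrac19(6\delta_{ij}-2).
\end{equation}
These vectors span the five $U(1)$ directions.

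The charged untwisted hypermultiplets are the roots $p$ with $p\cdot V_i\equiv\frac23$ mod 1 for all $i$. At a fixed point of class $i$, a momentum $p\in V_i+\Lambda_{E_8\times E_8}$ gives one hypermultiplet if $p^2=\frac{14}9$ and two if $p^2=\frac89$. Table \ref{orb} lists the resulting spectrum, which agrees with \cite{DRW,BLS}.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
Sector & Representation & $U(1)^5$ charge & Number\\ \hline
untwisted & $\rp{20}$ & $\alpha/2$ & 1\\
 & $\rp8_i$ & $3\beta_i/2$ & 1\\
 & $\rp1$ & $\alpha$, \ $3\alpha_i-\alpha$ & 1 each\\
 & $\rp1$ & $0$ & 2\\ \hline
twisted & $\rp6$, $\overline{\rp6}$ & $\alpha_{i\pm1}+\beta_i-\alpha/2$ & 3 each\\
 & $\rp3$, $\overline{\rp3}$ & $\alpha_i+\beta_{i\mp1}$ & 3 each\\
 & $\rp8_i$ & $\alpha_i-\beta_i/2$ & 3\\
 & $\rp1$ & $\alpha-V_i$, \ $\alpha-2\alpha_i+\beta_i$ & 3 each\\
 & $\rp1$ & $V_i$ & 6\\ \hline
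\end{tabular}
\caption{The 320 hypermultiplets of the benchmark. The index $i$ runs over $\Z_3$ and $\rp8_i$ denotes $\rp8_v,\rp8_s,\rp8_c$. Charges are defined up to conjugation of the whole multiplet.}
\label{orb}
\end{table}

Now give a D-flat VEV to the six singlets of charge $V_0$. One $U(1)$ is broken and one hypermultiplet is eaten. The remaining five join the two neutral ones, and the other 312 stay charged. We call this the \emph{rank 15 branch}. Its abelian factor is $V_0^\perp$, with basis
\begin{equation}\label{basis}
\begin{aligned}
&\alpha_1-\alpha_0+\tfrac12(\beta_0-\beta_1), &&\alpha_0-\alpha_2+\tfrac12(\beta_2-\beta_0),\\
&\tfrac12\alpha+\alpha_1-\alpha_2+\tfrac12(\beta_1-\beta_0),\qquad &&-\tfrac12\alpha+\alpha_1-\alpha_2+\tfrac12(\beta_0-\beta_2).
\end{aligned}
\end{equation}
By \eqref{prod}, the Gram matrix of this basis is
\begin{equation}\label{gram}
\frac12\begin{pmatrix}2&-1&0&1\\-1&2&1&0\\0&1&3&0\\1&0&0&3\end{pmatrix},
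\end{equation}
and the charges with respect to it follow from
\begin{equation}\label{charges}
\begin{aligned}
3\alpha_0&\mapsto(-1,1,1,-1), &3\alpha_1&\mapsto(1,0,2,0), &3\alpha_2&\mapsto(0,-1,0,-2),\\
3\beta_0&\mapsto(1,-1,-1,1), &3\beta_1&\mapsto(-1,0,1,0), &3\beta_2&\mapsto(0,1,0,-1).
\end{aligned}
\end{equation}

\subsection{General orbifolds}

Consider either supersymmetric heterotic string on $T^4/\Z_N$, with $N=2,3,4,6$, at generic values of the torus moduli. The twist is $v=(1,-1)/N$. It is embedded by a shift $V$ and discrete Wilson lines $W_a$ in the self-dual lattice $\Lambda$ of rank 16, subject to level matching \cite{DHVW}. On a further circle, states carry charges $Q=(p,n,w)$ with norm $Q^2=p^2+2nw$.

\begin{lemma}\label{state}
The spectrum on the circle contains a BPS hypermultiplet with $Q^2=2$ and $w=1$. If there is a charged untwisted hypermultiplet in 6D, there is also one with $Q^2=2$, $w=0$ and $n=1$. In both cases it becomes massless on a wall of the vector moduli space at whose generic point no further vector multiplet is massless.
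\end{lemma}

\begin{proof}
Let $k/N=j/N'$ in lowest terms, with $N'>1$. For any integer combination $W$ of Wilson lines, level matching requires
\[
N'(kV+W)^2\equiv 2j^2/N' \pmod 2 .
\]
The right side is not an even integer, so $kV+W\notin\Lambda$. Hence $V\mapsto1/N$, $W_a\mapsto0$ defines a character of the finite group generated by $V$ and the $W_a$ modulo $\Lambda$. Since $\Lambda$ is self-dual, some $p\in\Lambda$ has $p\cdot V\equiv1/N$ and $p\cdot W_a\equiv0$ mod 1.

Take $Q=(p,1-p^2/2,1)$, with no momentum or winding on $T^4$ and no left-moving oscillators. Combined with a right-moving ground state polarized along $T^4$, this state survives the projection and is a hypermultiplet. If $p$ can be chosen to be a root, take $Q=(p,1,0)$ instead.

At a generic point of the wall $Q_R=0$, only charges proportional to $Q$ become massless. These are $\pm Q$, because $Q$ is primitive and massless states have norm at most 2. Norm 2 leaves no room for twist fields or oscillators. The vector state of charge $Q$ is projected out, since $p\cdot V\notin\Z$.
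\end{proof}

\section{F theory}

\subsection{Geometric duals}\label{sec:dict}

By a \emph{geometric dual} we mean a smooth projective Calabi-Yau threefold $\cX$ with a flat elliptic fibration, with section, over a Hirzebruch surface. The heterotic string is the D3 brane wrapped on a fiber of the ruling. This is the setting of \cite{MV,Bershadsky,Raby}.

The ruling makes $\cX$ a K3 fibration over $\PP^1$, with fiber class $S$. By flatness, a reducible or non-reduced K3 fiber would require a gauge brane on a fiber of the ruling. That gauge factor would have level zero, and a perturbative vacuum has no such factor. So all K3 fibers are reduced and irreducible. We make no other assumption on their singularities.

The lattice $L=\mathrm{Pic}(\cX)/\Z S$ carries the form $D\cdot D'\cdot S$, of signature $(1,\mathrm{rank}\,L-1)$. A curve in a K3 fiber defines a class $\gamma\in L^*\subset L\otimes\Q$. We use two standard entries of the duality dictionary.
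\begin{enumerate}
\item[(D1)] Charges on the circle are identified with these classes, and $Q^2=-\gamma^2$ \cite{AL,MV}. The winding $w$ is the intersection number with the pullback of a section of the ruling. For $w=0$ the momentum $n$ is the intersection number with the zero section, and $Q^2=-\gamma^2$ says that the height pairing on the K3 fiber gives the current algebra levels.
\item[(D2)] Up to Weyl reflections, the vector moduli space on the circle is the union of the K\"ahler cones of $\cX$ and its flops. A wall on which a hypermultiplet becomes massless, but no vector multiplet does, is a flop. The flopped curves are smooth and rational, and their classes are proportional to the charge of the hypermultiplet \cite{Witten,IMS}.
\end{enumerate}
At weak heterotic coupling only curves in K3 fibers are flopped. Such flops preserve smoothness \cite{Kollar} and the lattice $L$, and they keep the fibers reduced and irreducible.

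\subsection{A strict bound on flopping curves}

Worldsheet unitarity bounds the norm of a massless state by 2; see \cite{TV} for its use in 6D supergravity. In geometry the bound is strict. When the K3 fibers have at worst nodes, this is the familiar use of the Hodge index theorem in Noether-Lefschetz theory \cite{KMPS}. To exclude a dual we need it for arbitrarily singular fibers, including non-normal ones.

\begin{lemma}\label{bound}
Let $\cX\to\PP^1$ be a K3 fibration of a smooth projective Calabi-Yau threefold, with reduced and irreducible fibers. Let $C$ be a smooth rational curve of class $\gamma$ in a fiber $S$, and let $m$ be the multiplicity of $S$ along $C$. Then $\gamma^2\ge-2/m$. If $\gamma^2=-2$, every nearby fiber contains an effective curve numerically equivalent to $C$. In particular, a flopping curve has $\gamma^2>-2$.
\end{lemma}

\begin{proof}
Choose a $\Q$-divisor $D$ with $D\cdot D'\cdot S=D'\cdot C$ for all divisors $D'$. Then $D^2\cdot S=D\cdot C=\gamma^2$.

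Blow up $C$. Let $E$ be the exceptional divisor and $S'=S-mE$ the strict transform of $S$. The normal bundle of $C$ has degree $-2$, so $E^3=2$. Also $D'\cdot E^2=-D'\cdot C$ and $S\cdot C=0$. For $R=E-mD$ we find
\begin{equation}
R\cdot D'\cdot S'=0,\qquad R^2\cdot S'=-m(2+m\gamma^2).
\end{equation}
Take $D'$ ample on $\cX$. Its pullback to a desingularization of $S'$ is nef and big. By the Hodge index theorem $R^2\cdot S'\le0$, with equality only if $R$ is numerically trivial on $S'$. This gives $\gamma^2\ge-2/m$.

Suppose $\gamma^2=-2$. Then $m=1$ and $R$ is numerically trivial on $S'$. If $S$ were singular at a point of $C$, then $S'$ would contain the fiber of $E\to C$ over that point. But $R$ has degree $-1$ on such a fiber. So $S$ is smooth along $C$ and $S'\cong S$. Thus $C$ is a Cartier divisor on $S$, numerically equivalent to $D|_S$.

Since $\omega_S=\cO_S$ and $\chi(\cO_S)=2$, we have $H^1(\cO_S)=0$. Numerically trivial line bundles on $S$ are therefore torsion \cite{Kleiman}, and some positive power of $\cO_S(C)$ extends to $\cX$.

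Let $U$ be the preimage of a small disc around the fiber $S$, so that $H^2(U,\Z)=H^2(S,\Z)$. By the exponential sequence, the obstruction to realizing $c_1(\cO_S(C))$ by a line bundle on $U$ lies in the vector space $H^2(U,\cO_U)$. A multiple of it vanishes, so it vanishes. The resulting line bundle restricts to $\cO_S(C)$, because $H^1(\cO_S)=0$.

On $S$ this bundle has $\chi=1$ and $h^2=h^0(\cO_S(-C))=0$. Both properties persist on nearby fibers, so it has a section on each of them. The zero loci are the required curves. A flopping contraction would have to contract all of them, whereas it contracts only finitely many curves.
\end{proof}

\section{Heterotic -- F theory duals}

\subsection{No dual at rank 16}

\begin{theorem}\label{nogo}
No symmetric $T^4/\Z_N$ orbifold with discrete Wilson lines, at generic torus moduli, has a geometric dual obeying (D1) and (D2). If the orbifold has a charged untwisted hypermultiplet, as the benchmark does, no such threefold reproduces even its 6D massless spectrum and levels.
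\end{theorem}

\begin{proof}
Take the charge $Q$ of Lemma \ref{state}. By (D2), some flop of $\cX$ contains a flopping curve of class $\gamma=\lambda Q$. Since $w=1$, or else $w=0$ and $n=1$, a divisor has intersection number 1 with $Q$. So $\lambda$ is a non-zero integer. By (D1), $\gamma^2=-2\lambda^2\le-2$, which contradicts Lemma \ref{bound}.

The state $(p,1,0)$ is a Kaluza-Klein mode of a massless 6D field. In that case the argument uses only the massless spectrum and the levels.
\end{proof}

For the benchmark the obstruction lies in the abelian charges. A weight of the $\rp{20}$ has norm $\frac32$ under $SU(6)$, which is allowed, and its $U(1)$ charge supplies the remaining $\frac12$.

Every charged untwisted weight has $p\cdot V_0\ne0$. Projecting onto $V_0^\perp$ therefore shortens all of them, so the rank 15 branch escapes the obstruction. We now construct its dual.

\subsection{A dual at rank 15}

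Let $(z,t)$ be affine coordinates on $\PP^1\times\PP^1$. Choose a quadratic polynomial $a(t)$, a cubic polynomial $d(t)$ and a constant $\nu$. Put $k=a+\nu-1$ and
\begin{equation}
\Phi=z^2(z+\nu),\qquad A=\nu+(2a+\nu+1)z,\qquad B=a(a+\nu)-akz-(1+z)d^2 .
\end{equation}
Let $\cW$ be the Calabi-Yau Weierstrass model
\begin{equation}\label{model}
\boxed{\,y^2+Axy+\Phi By=(x^2-\Phi^2d^2)(x-\Phi k)\,.}
\end{equation}
Its K3 fibers are the surfaces of constant $t$.

\begin{theorem}\label{dual}
For very general $a,d,\nu$, the model $\cW$ has a smooth projective crepant resolution $\cX$, flat over $\PP^1\times\PP^1$, with $(h^{1,1},h^{2,1})=(18,6)$. F theory on $\cX$ has gauge algebra $SU(6)\times SO(8)\times SU(3)\times U(1)^4$. Its levels and its massless spectrum, including all $U(1)$ charges, are those of the rank 15 branch.
\end{theorem}

A VEV that preserves rank 16 can involve only the two neutral hypermultiplets of Table \ref{orb}. Theorems \ref{nogo} and \ref{dual} therefore show that 15 is the largest rank at which a vacuum of the benchmark can be matched geometrically.

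The rest of this section proves Theorem \ref{dual}. Gauge algebras and matter are read off by the rules of \cite{Bershadsky,KV}. The charge under a section is the intersection number with its Shioda class \cite{Shioda,MP}.

Set $x=\Phi X$, $y=\Phi Y$ and $M=AX+B$. The equation becomes
\begin{equation}\label{G}
G\equiv Y(Y+M)-\Phi\,(X^2-d^2)(X-k)=0 .
\end{equation}
Write $(c_+,c_-,c_0)=(d,-d,k)$ and $M_i=Ac_i+B$. There are three collinear sections $P_i:(X,Y)=(c_i,0)$, so $P_0=-P_+-P_-$. Direct substitution shows that there is a further section
\begin{equation}\label{Q}
Q_+:\quad X=d+\frac{d-a}z,\quad Y=(d-a)\big(d-a+(d-k)z\big),\quad Y+M=\frac{(z+\nu)(d-a+2dz)}z .
\end{equation}
The equation is even in $d$, and $d\to-d$ gives a section $Q_-$. We call this the \emph{exchange}; it swaps all labels $\pm$. None of these sections meets the zero section. Charges will be listed in the order $(P_+,P_-,Q_+,Q_-)$.

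\paragraph{Gauge branes.}
The discriminant is, up to a constant,
\begin{equation}\label{disc}
\Delta=\Phi^3\big(A^3M_+M_-M_0+O(\Phi)\big).
\end{equation}
There are split fibers $I_6$ at $z=0$ and $I_3$ at $z=-\nu$. At $z=\infty$ there is an $I_0^*$ fiber whose cubic has the three rational roots $c_i$. This gives $SU(6)\times SU(3)\times SO(8)$, with each factor at level one.

On an $I_N$ fiber, a section for which $\Phi(2Y+M)$ vanishes to order $j<N/2$ meets the component $\pm j$. We take the plus sign when $Y$ vanishes to higher order than $Y+M$. On $(I_6,I_3)$ the $P_i$ then meet the components $(2,1)$, and $Q_\pm$ meet $(1,-1)$. On $I_0^*$, both $P_\pm$ and $Q_\pm$ meet the component labelled by $c_\pm$.

\paragraph{Heights.}
On a general smooth K3 fiber the four sections are pairwise disjoint. Where two of them share the value of $X$, or the same fiber component, their values of $2Y+M$ differ at leading order. Shioda's formula \cite{Shioda}, with the corrections from $I_6$, $I_3$ and $I_0^*$ in that order, gives
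\begin{equation}
\begin{aligned}
\langle P_\pm,P_\pm\rangle&=4-\tfrac43-\tfrac23-1=1, &\langle P_+,P_-\rangle&=2-\tfrac43-\tfrac23-\tfrac12=-\tfrac12,\\
\langle Q_\pm,Q_\pm\rangle&=4-\tfrac56-\tfrac23-1=\tfrac32, &\langle Q_+,Q_-\rangle&=2-\tfrac56-\tfrac23-\tfrac12=0,\\
\langle P_\pm,Q_\pm\rangle&=2-\tfrac23-\tfrac13-1=0,\quad &\langle P_\pm,Q_\mp\rangle&=2-\tfrac23-\tfrac13-\tfrac12=\tfrac12 .
\end{aligned}
\end{equation}
No other corrections occur, since we will see that the sections meet no other singular point of a general K3 fiber. This is the matrix \eqref{gram}. The sections are therefore independent, and we identify them with the basis \eqref{basis}.

\paragraph{Rank.}
Rescale $z\to\nu z$ and $X\to X/\nu$. Then $2a+\nu+1$, $\nu d$ and $\nu k$ appear as invariants of the K3 fiber with its marked sections. They determine $(a,d,\nu)$ up to a finite ambiguity. A K3 surface has only countably many elliptic fibrations and sections, so these surfaces have three moduli. The very general one then has Picard number at most $17=2+11+4$. Hence the Mordell-Weil rank is exactly four.

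\subsection{Matter at finite $t$}

\paragraph{Sextets and triplets.}
By \eqref{disc}, these sit at the zeros of
\begin{equation}
\begin{aligned}
M_+(0)&=(a+d)(a+\nu-d), & M_+(-\nu)&=(a-d)\big((1+\nu)a+(1-\nu)d+\nu^2\big),\\
M_0(0)&=(a+\nu)^2-\nu-d^2,\quad & M_0(-\nu)&=(1-\nu)\big((a+\nu)^2-d^2\big),
\end{aligned}
\end{equation}
and at those of $M_-$, obtained by the exchange. All zeros are simple, giving $18\times\rp6$ and $18\times\rp3$. At the two zeros of $A(-\nu)$ the $I_3$ fiber becomes type $IV$, which gives no matter.

Near each matter point the threefold is $u_1u_2=\zeta^Nt'$. Here $\zeta=0$ is the gauge brane and $t'=0$ is the residual discriminant. A section through the component $j>0$ has $u_1=\zeta^jt'^{\,\epsilon}$ up to a unit, with $\epsilon=0$ or $1$. Its charge is linear in $(j,\epsilon)$ and vanishes for $(N,1)$, so it equals $\epsilon-j/N$. The sign is reversed for the component $-j$.

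We have $\epsilon=1$ exactly when the leading coefficient of $2Y+M$ vanishes at the point. On $P_i$, $2Y+M=M_i$. On $Q_+$,
\begin{equation}
2Y+M=\frac{\nu(d-a)}z+O(1),\qquad (2Y+M)\big|_{z=-\nu}=(1-\nu)(d-a)(d-a-\nu).
\end{equation}
This gives the first six rows of Table \ref{geo}.

\paragraph{Octets.}
These sit at $z=\infty$ where two of the $c_i$ meet, that is at $d=0$ and $d=\pm k$. The coefficient of $z$ in the corresponding $M_i$ is $-ak$ or $2k$. It is non-zero, so the fiber is exactly $I_1^*$.

A section on the third component of $I_0^*$ has charge zero. Sections on the two colliding components define weights of the $\rp{16}$ or the $\overline{\rp{16}}$ of $SO(10)$, according to whether $Y/z$ or $(Y+M)/z$ vanishes at $z=\infty$. The colliding $P_i$ both have $Y=0$, and $\rp{16}=\rp8_{1/2}+\rp8'_{-1/2}$, so their charges are $\pm\frac12$.

On $Q_+$ we have $Y/z\to(d-a)(d-k)$ and $(Y+M)/z\to2d$. So $Q_+$ has the same charge as $P_+$ at $d=k$, and the opposite charge at $d=0$.

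\paragraph{Singlets with $Y=0$.}
Away from the gauge branes we may use \eqref{G}. A singular point with $Y=0$ has $X=c_i=c_j$ and $M_i=0$. Locally
\[
Y(Y+M)=\text{unit}\cdot(X-c_i)(X-c_j),
\]
which is a conifold on which $P_i$ and $P_j$ have opposite unit charges. There are three such points for each of $d=0$, $d=k$ and $d=-k$.

At $d=0$ the sections $Q_\pm$ miss the point. At $d=k$ it lies at $z=-(k+a)/2k$, where $Q_-$ passes through it and $Q_+$ does not. Now
\begin{equation}\label{line}
Y=(\pm d-a)\,z\,(X-k)
\end{equation}
is the line through $P_0$ and $Q_\pm$. Near this point the equation with the lower sign cuts out exactly $P_0+Q_-$. So $Q_-$ has the charge opposite to that of $P_0$.

\paragraph{Singlets with $Y\ne0$ on the sections.}
These can lie only on $Q_\pm$. On $Q_+$ one finds
\begin{equation}
\partial_XG\equiv zY\big(\nu+2d+(d-k)z\big)\pmod{\partial_YG}.
\end{equation}
Substitute $z=(\nu+2d)/(k-d)$ into $z(k-d)^2\partial_YG$. The result is
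\begin{multline}
\big(\nu(k+1)+(2-\nu)d\big)\big((d-a)(k-d)+2d(\nu+2d)\big)\\
-(\nu+2d)(k-d)(d-a)(d+a+\nu)=d\,\Gamma(a,d),
\end{multline}
where $\Gamma$ is a cubic with leading part $2(d-a)^2(d+a)$.

At $\nu=0$, with $e=d-a$, we have $\Gamma/2=4d^2+2e(e+1)d-e(e+1)^2$. Its discriminant in $d$ is $4e(e+4)(e+1)^2$, which is not a square. So $\Gamma$ is irreducible for general $\nu$, and $d\,\Gamma$ has $3+9$ simple zeros in $t$. At these points $\partial_XG$ and $\partial_YG$ vanish transversally on the section, so they are conifolds.

The nine zeros of $\Gamma$ lie on $Q_+$ only. The three zeros of $d$ lie on both $Q_+$ and $Q_-$. These two surfaces meet along the curve $d=0$ with different tangent planes. They therefore belong to opposite rulings of the conifold and have opposite charges.

\paragraph{There are no other singular points.}
Vary the constant terms of $a$ and $d$. By generic smoothness, a singular point of a general $\cW$ also satisfies $\partial_aG=\partial_dG=0$.

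Suppose first that $Y\neq0$ and $d\ne0$. Then $\partial_dG=0$ reads $(1+z)Y=\Phi(X-k)$, and using this,
\[
\partial_XG+\partial_aG=2Y(a+\nu+z-X).
\]
Hence $X-k=1+z$. The equations $G=\partial_YG=0$ give $Y^2=-\Phi(X^2-d^2)(X-k)$, so $1+z\neq0$ and $Y=\Phi$. Together with $\partial_XG=0$ we obtain
\begin{equation}
X^2-d^2=-\frac{z^2(z+\nu)}{1+z},\qquad 2X=\frac{z+\nu}{1+z}-z^2 .
\end{equation}
After the exchange if necessary, $X-d=(z+\nu)/(1+z)$. It follows that $z(X-d)=d-a$. This is the $X$ coordinate of $Q_+$, so the point lies on $Q_+$ and has been counted.

Now let $d=0$. The fibers $I_6$, $I_3$ and $I_1^*$ account for 16 of the 24 zeros of $\Delta$, so this K3 fiber has only ADE singularities. It still has two moduli, so its Picard number is at most 18.

A singular point lying on none of our sections and gauge branes would give a $(-2)$-curve orthogonal to $L$. That curve would span $L^\perp$ over $\Q$. The $(-2)$-curve over the node $X=Y=0$ is disjoint from it, and so would lie in $L\otimes\Q$. But the latter curve has charges $(1,-1,0,0)$, and by \eqref{gram} its projection to $L\otimes\Q$ has norm $\frac32$ rather than 2. So there is no such point.

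\subsection{Matter at $t=\infty$}

Put $\tau=1/t$, and rescale $X$ and $Y$ by $\tau^4$ and $\tau^6$. Let $\hat a$ and $\hat d$ be the leading coefficients of $a$ and $d$. The fiber $\tau=0$ is
\begin{equation}
y^2+2\hat a\,z\,xy-\hat d^{\,2}z^2(z+\nu)(z+1)\,y=x^3 .
\end{equation}
Its singularities are $E_6$ at $z=0$ and $z=\infty$, and $A_2$ at $z=-\nu$ and $z=-1$. There is no enhancement at $z=-\nu$. All the $P_i$ tend to the 3-torsion section $T=(0,0)$, and $Q_\pm$ tend to $-T$.

On the resolved K3 fiber, each of our sections restricts to $\pm T$ plus exceptional curves. This class has square $-2$, as does $T$. At each singular point it must therefore define a vector of minimal length in its class of the weight lattice. At an $E_6$ point this is a weight of the $\rp{27}$ for the $P_i$, and of the $\overline{\rp{27}}$ for $Q_\pm$.

\begin{enumerate}
\item At $z=\infty$ the enhancement is $SO(8)\to E_6$. The differences $c_i-c_j$ vanish to first order in $\tau$, so there is one copy of each $\rp8_i$. The $\rp{27}$ contains each $\rp8_i$ once, which fixes the weight of every section. The $P_i$ have the same charges as on the octets at finite $t$. The charges of $Q_\pm$ are opposite to those of $P_\pm$.

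\item At $z=-1$ the threefold is $Y(Y+M)=\text{unit}\cdot\prod_i(X-c_i)$, and the $c_i$ separate at first order in $\tau$. There are three singlets, one for each pair $c_i=c_j$. The line \eqref{line} becomes $\tau Y=\text{unit}\cdot(X-c_0)$ and cuts out $P_0+Q_\pm$. So both $Q_\pm$ have the charges of $-P_0=P_++P_-$.

\item At $z=0$ the enhancement is $SU(6)\to E_6$, with commutant $SU(2)$ \cite{KV,MT}. The quadratic Casimir of the $SU(2)$ Higgs field is proportional to $A|_{z=0}=\nu\tau^2$, so the Higgs field has a simple zero. From $\rp{78}=(\rp{35},\rp1)+(\rp1,\rp3)+(\rp{20},\rp2)$ we get one $\rp{20}$ and one singlet of twice its charge. In $\rp{27}=(\rp{15},\rp1)+(\overline{\rp6},\rp2)$ and its conjugate, the $P_i$ are $SU(2)$ singlets and $Q_\pm$ are doublets. So the $P_i$ have charge zero, and $Q_\pm$ have charge of magnitude $\frac12$ on the $\rp{20}$.
\end{enumerate}

The relative sign in the last item is fixed by the height pairing. Since $T$ is torsion, $\langle Q_+,Q_-\rangle$ is the sum of the products of the $U(1)$ parts of the local weights. At $z=\infty$ the three $P_i$ give vectors of norm $\frac43-1=\frac13$ with sum zero, so this point contributes $-\frac16$. The point $z=-1$ contributes $\frac23$, and $z=0$ contributes $\pm\frac12$. The total is zero, so the charges of $Q_+$ and $Q_-$ are opposite.

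\subsection{Resolution and comparison}

Let $\cX\to\cW$ be a projective $\Q$-factorial terminalization. All the singularities found above are compound Du Val, so $\cX$ is flat over the base.

At finite $t$, the points on the gauge branes are the generic ones of \cite{Bershadsky}, and they are resolved by the Cartan divisors. Every conifold lies on a section and is therefore resolved.

At $t=\infty$, $\cX$ restricts to a partial resolution of the K3 fiber. An unresolved singularity would give a root orthogonal to all divisors of $\cX$. We have just seen that every root there is a gauge root or a non-zero matter weight. So this fiber is smooth, and hence so is $\cX$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|c|l|}
\hline
Rep. & Locus & No. & $(P_+,P_-,Q_+,Q_-)$ & Orbifold charge\\ \hline
$\rp6^*$ & $d=-a$ & 3 & $\frac16(4,-2,-1,5)$ & $\alpha_1+\beta_0-\alpha/2$\\
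$\rp6^*$ & $d=a+\nu$ & 3 & $\frac16(4,-2,-1,-1)$ & $\alpha/2-\alpha_0-\beta_1$\\
$\rp6$ & $M_0(0)=0$ & 6 & $\frac16(-2,-2,-1,-1)$ & $\alpha_2+\beta_1-\alpha/2$, \ $\alpha/2-\alpha_1-\beta_2$\\
$\rp3^*$ & $d=a$ & 3 & $\frac13(2,-1,-2,1)$ & $-\alpha_0-\beta_1$\\
$\rp3^*$ & $M_+(-\nu)=0$, $d\ne a$ & 3 & $\frac13(2,-1,1,1)$ & $\alpha_1+\beta_0$\\
$\rp3^*$ & $d=a+\nu$ & 3 & $\frac13(-1,-1,-2,1)$ & $-\alpha_1-\beta_2$\\
$\rp8_0$ & $d=0$ & 3 & $\frac12(1,-1,-1,1)$ & $\beta_0/2-\alpha_0$\\
$\rp8_1^*$ & $d=k$ & 3 & $\frac12(1,0,1,0)$ & $\alpha_1-\beta_1/2$\\
$\rp1$ & $d=0$, $Y=0$ & 3 & $(1,-1,0,0)$ & $\alpha-2\alpha_0+\beta_0$\\
$\rp1^*$ & $d=k$, $Y=0$ & 3 & $(1,0,0,1)$ & $2\alpha_1-\beta_1-\alpha$\\
$\rp1$ & $d=0$, $Y\ne0$ & 3 & $(0,0,1,-1)$ & $\alpha-V_0$\\
$\rp1^*$ & $\Gamma=0$ & 9 & $(0,0,1,0)$ & $V_1$ (six), \ $\alpha-V_2$ (three)\\ \hline
$\rp{20}$ & $\tau=0$, $z=0$ & 1 & $\frac12(0,0,1,-1)$ & $\alpha/2$\\
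$\rp1$ & $\tau=0$, $z=0$ & 1 & $(0,0,1,-1)$ & $\alpha$\\
$\rp8_0$ & $\tau=0$, $z=\infty$ & 1 & $\frac12(1,-1,-1,1)$ & $3\beta_0/2$\\
$\rp8_1^*$ & $\tau=0$, $z=\infty$ & 1 & $\frac12(-1,0,1,0)$ & $3\beta_1/2$\\
$\rp1$ & $\tau=0$, $z=-1$ & 1 & $(1,-1,0,0)$ & $\alpha-3\alpha_0$\\
$\rp1^*$ & $\tau=0$, $z=-1$ & 1 & $(1,0,1,1)$ & $3\alpha_1-\alpha$\\ \hline
\end{tabular}
\caption{The charged matter of \eqref{model}. Each starred row has a partner obtained by the exchange $d\to-d$. On the orbifold side the exchange acts by $\alpha_0\to-\alpha_0$ and $\alpha_1\leftrightarrow-\alpha_2$, likewise on the $\beta_i$, and by $\rp8_1\leftrightarrow\rp8_2$.}
\label{geo}
\end{table}

Table \ref{geo} collects the charged matter. Evaluating its last column with \eqref{charges} gives its fourth column. Every charged state of Table \ref{orb} occurs exactly once, apart from the six singlets of charge $V_0$. The twisted states lie at finite $t$, and the whole charged untwisted sector lies in the single K3 fiber $t=\infty$.

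The gauge algebra has rank 15, so $h^{1,1}=3+15=18$. There are $N_V=75$ vector multiplets and $20+108+54+96+34=312$ charged hypermultiplets. The anomaly condition $N_H-N_V=244$ leaves seven neutral hypermultiplets, so $h^{2,1}=6$. This is the number found on the heterotic side. It also agrees with the parameter count: $(a,d,\nu)$ have $3+4+1$ coefficients, and affine transformations of $t$ remove two. This completes the proof of Theorem \ref{dual}. \qed

\section{Conclusion}

Several questions lie outside these results.
\begin{itemize}
\item Theorem \ref{nogo} concerns smooth, flat threefolds and the standard dictionary. It does not exclude descriptions with frozen singularities, non-minimal points or other additional data.
\item Theorem \ref{dual} matches massless spectra and levels, which is the test of duality used in \cite{Raby}. We have not matched the hypermultiplet metrics.
\item We have not carried out the $\Z_2$ quotient to four dimensions, where the hypercharge Wilson line must be accommodated.
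\end{itemize}

Within the geometric framework the six-dimensional question is settled. The orbifold point has no dual, because its untwisted states saturate a bound that flopping curves obey strictly. Of the factor $SU(3)\times U(1)^5$ discarded in \cite{Raby}, only one $U(1)$ has to be given up. The model \eqref{model} retains all the rest, and is a concrete starting point for the step to four dimensions.

\end{document}
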